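\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}^+(2,\bR)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Invariant Subvarieties from Deformations of Cyclic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the periods of an explicit deformation of a cyclic cover of the
sphere. The resulting formula gives a short proof that the Bouw-M\"oller curves
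and the seven rank two loci of Eskin, McMullen, Mukamel, and Wright are
invariant subvarieties.
\end{abstract}

\maketitle

\section{Introduction}

A stratum $\cH$ of translation surfaces parameterizes compact Riemann surfaces
$Y$ with a holomorphic $1$-form $\omega$ that vanishes to prescribed orders on a
finite set $\Sigma$ and nowhere else. We allow points of order zero. The class
of $\omega$ in $H^1(Y,\Sigma;\bC)$ provides local (orbifold) coordinates on
$\cH$, called period coordinates, in which $\GL$ acts linearly on real and
imaginary parts. An \emph{invariant subvariety} is a closed irreducible
algebraic subvariety of $\cH$ that is preserved by this action. One of dimension
two is a closed orbit, and its image in $\cM_g$ is a Teichm\"uller curve.

Every orbit closure is an invariant subvariety, by Eskin-Mirzakhani \cite{EM},
Eskin-Mirzakhani-Mohammadi \cite{EMM}, and Filip \cite{Fi}, but there are few
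known ways to produce interesting ones. This paper concerns two exceptional
collections:
\begin{enumerate}
\item the Teichm\"uller curves $\cT(n,m)$ of Bouw and M\"oller \cite{BM}, which
are indexed by integers $n,m\geq 2$ with $nm\geq 6$, and
\item the seven rank two loci of McMullen-Mukamel-Wright \cite{MMW} and
Eskin-McMullen-Mukamel-Wright \cite{EMMW}, which are the orbit closures of
generic unfoldings of the polygons in Table \ref{Tab:EMMW}.
\end{enumerate}
Apisa \cite[Theorem 1.1]{Ap} gave a common proof of the following theorem of
these authors. Our purpose is to give a simpler one.

\begin{thm}\label{T:Main}
Each Bouw-M\"oller curve, and each of the seven Eskin-McMullen-Mukamel-Wright
loci, is an invariant subvariety.
\end{thm}

We will prove two more explicit statements. Let $D_k(x,q)$ be the Dickson
polynomial, defined by $D_k(u+v,uv)=u^k+v^k$, and let $T_k(x):=D_k(x,1)$ be the
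Chebyshev polynomial, so that $T_k(2\cos\theta)=2\cos k\theta$.

\begin{thm}\label{T:BM}
Let $n,m\geq 2$ and $nm\geq 6$. For generic $\lambda\in\bC$ and for
$c\in\bC^\times$, consider the translation surface
\[ Y_\lambda:\ \lambda T_n(x)=T_m(t), \qquad \omega=\frac{c\,dt}{T_n'(x)}. \]
When $n$ and $m$ are both even, replace it by its quotient by
$\iota(x,t)=(-x,-t)$. The closure of this family is a two-dimensional invariant
subvariety, whose image in $\cM_g$ is $\cT(n,m)$.
\end{thm}

\begin{thm}\label{T:Polygons}
Let $N\geq 3$ and let $a_1,\dots,a_\ell\in\{1,2\}$ have sum $d$. Suppose that
some $a_i$ is $1$, that $N$ is even if some $a_i$ is $2$, and that
\[ a_\infty:=(\ell-1)N-d>0 \quad\text{and}\quad (\ell-2)N\leq 2d. \]
Then the unfoldings of the polygons with angles
$\frac{\pi}{N}(a_1,\dots,a_\ell,a_\infty)$ lie in an invariant subvariety of
dimension $2(\ell-1)$, which is the orbit closure of almost every one of them.
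It has rel two if $N$ divides $d$ and rel zero otherwise. Its field of
definition is $\bQ(\cos\frac{2\pi}{N})$.
\end{thm}

To show that an algebraic family is invariant, one must confine its periods to a
real subspace and then show that they fill an open part of that subspace. Both
steps can be carried out near a single surface, and we take that surface to be a
cyclic cover $w^N=p(t)$. Away from the roots of $p$, a deformation of this cover
by a Dickson polynomial is isomorphic to the cover itself. Under the isomorphism
the deformed $1$-form is a sum of two terms, which transform like $w$ and like
$w^{-1}$ (Equation \ref{E:Form}). This supplies the real subspace. The second
term vanishes at the cyclic cover, so the Jacobian of the periods is block
triangular there, and its blocks are easily seen to have full rank.

The earlier proofs run as follows. Bouw and M\"oller \cite{BM} use maximally
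Higgs variations of Hodge structure, and Wright \cite{Wr} replaces these by
Schwarz triangle maps and Royden's theorem. Hooper \cite{Ho} computes the Veech
groups of certain surfaces by cutting and pasting polygons, and it is shown in
\cite{Wr} that these surfaces generate the curves $\cT(n,m)$. The rank two loci
are constructed in \cite{MMW} from plane cubics, and in \cite{EMMW} from
dihedral covers, endomorphisms of Jacobians, and a global dimension count.
Apisa \cite{Ap} uses Hurwitz spaces, their compactification by admissible
covers, and a finiteness theorem of Ellenberg \cite{El}, with a separate
argument for two of the seven loci. The proof below needs none of these tools,
and it treats the seven loci at once. The theorems of \cite{EM,EMM} enter only
after invariance has been proved, to recognize the loci as generic orbit
closures. We do not reprove the general Hurwitz-Hecke criteria of \cite{Ap}.

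Several ingredients are borrowed. The surfaces used for Theorem
\ref{T:Polygons} are the dihedral forms of \cite{EMMW}. Their description by
Dickson polynomials and their specialization to cyclic covers come from that
paper. Lemma \ref{L:Criterion} is a local variant of \cite[Theorem 5.1]{MMW},
Lemma \ref{L:Nonvanishing} is a classical fact about hypergeometric integrals
(compare \cite{DM}), and the argument for generic orbit closures is in the
spirit of \cite[Lemma 7.1]{MW}. Equations for one surface on each $\cT(n,m)$
appear in \cite{BM,Ho,Wr}. Our contribution is the local period computation,
together with the Chebyshev model that makes it apply to $\cT(n,m)$.

\section{Deformations of Cyclic Covers}\label{S:Deformations}

Let $N$, $a_1,\dots,a_\ell$, $d$, and $a_\infty>0$ be as in Theorem
\ref{T:Polygons}, except that we do not assume $(\ell-2)N\leq 2d$. Instead, fix
an integer $\delta\geq 0$ with
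\[ \delta N\leq 2d. \]
Set $e:=\max_i a_i$, $k:=N/e$, and $\gamma:=\gcd(N,d)$. The parameters of our
family are distinct points $t_1,\dots,t_\ell\in\bC$ and a polynomial $q(t)$ of
degree at most $\delta$. Write
\[ s(t):=\prod_{a_i=1}(t-t_i),\qquad r(t):=\prod_{a_i=2}(t-t_i),\qquad h:=rs. \]
Let $Y$ be the smooth projective model of the following curve, let
$\Sigma\subset Y$ be the set where $t=\infty$, and let $\omega$ be the indicated
form:
\begin{equation}\label{E:Curve}
y^e=s(t),\quad D_k(x,q(t))=r(t)\,y;\qquad
\omega:=\frac{k\,dt}{y^{e-1}\,\partial_xD_k(x,q(t))}.
\end{equation}
When every $a_i$ is $1$, this is just the plane curve $D_N(x,q(t))=s(t)$. When
$q=0$ we write $w$ in place of $x$, and we obtain the cyclic cover
\[ C:\ w^N=\prod_i(t-t_i)^{a_i},\qquad
\omega_0=\frac{w\,dt}{h}=\prod_i(t-t_i)^{a_i/N-1}\,dt. \]
The curve $C$ is connected, since some $a_i$ is $1$. It has $\gamma$ points over
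$t=\infty$. At each of them $t^{-\gamma/N}$ is a local coordinate and
$\omega_0\sim t^{-a_\infty/N}dt/t$, so $\omega_0$ vanishes to order
$a_\infty/\gamma-1$.

Fix a \emph{base point}, by which we mean a parameter with $q=0$ and all $t_i$
real. Fix also disjoint arcs $L_1,\dots,L_{\ell-1}$ from $\infty$ to $\infty$
that cut the $t$-plane into $\ell$ simply connected regions, each containing one
$t_i$. For $|\eps|<\frac14$, use principal branches to define
\[ \phi(\eps):=\left(\frac{1+\sqrt{1-4\eps}}{2}\right)^{1/k},\qquad
F(\eps):=\frac{\phi(\eps)}{\sqrt{1-4\eps}},\qquad
G(\eps):=\frac{1}{\phi(\eps)\sqrt{1-4\eps}}. \]
Note that $F(0)=G(0)=1$. The following is our main computation.

\begin{prop}\label{P:Periods}
Near the base point, the pairs $(Y,\omega)$ form a holomorphic family in the
stratum $\cH\big((a_\infty/\gamma-1)^\gamma\big)$, and the lifts of the arcs
$L_j$ generate $H_1(Y,\Sigma;\bZ)$. The lifts of $L_j$ correspond to the $N$
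branches of $w$ along $L_j$, and on each lift
\begin{equation}\label{E:Form}
\omega=\Big(w\,F(\eps)-\frac{q}{w}\,G(\eps)\Big)\frac{dt}{h},
\qquad\text{where}\quad \eps:=\frac{q^k}{r^2s^{2/e}}
\end{equation}
is a rational function of $t$ alone.
\end{prop}

\begin{proof}
We first work over a large disk in the $t$-plane. On the smooth curve
$\Gamma:\ y^e=s(t)$, the form $dt/y^{e-1}$ is holomorphic and nowhere zero, and
the function $ry$ has only simple zeros. So the curve $x^k=ry$ in
$\bC\times\Gamma$ is smooth. The curves in Equation \ref{E:Curve} are proper
over the $t$-plane, so they remain smooth over the disk for nearby parameters.
There $\omega$ is a constant multiple of the Poincar\'e residue of
$dx\wedge dt/\big(y^{e-1}(D_k-ry)\big)$, and hence is holomorphic and nowhere
zero.

Next we work over the complement $\Omega\subset\bP^1$ of small closed disks
around the $t_i$, chosen to miss the arcs. The denominator of $\eps$ is monic of
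degree $2d/e\geq k\delta$. So for parameters near the base point,
$|\eps|<\frac14$ on all of $\Omega$, including $\infty$. On the part of $C$ over
$\Omega$, where $w^k=ry$ and $\eps=q^k/w^{2k}$, set
\[ u:=w\,\phi(\eps)\quad\text{and}\quad v:=q/u. \]
Then
\[ u^k+v^k=ry,\qquad u^k-v^k=ry\sqrt{1-4\eps},\qquad
\left|\frac vu\right|^k=\frac{|\eps|}{|\phi(\eps)|^{2k}}<1, \]
where the inequality holds because $|\phi|^k>\frac12$. By the first equation,
$x=u+v$ defines a map $(t,y,w)\mapsto(t,y,x)$ from $C$ to $Y$ over $\Omega$. It
is injective, since $u$ is the root of $Z^2-xZ+q$ of larger modulus and
$w=u/\phi(\eps)$. Both curves have degree $N$ over $\Omega$, so it is an
isomorphism. Since $\partial_xD_k=k(u^k-v^k)/(u-v)$ and $y^{e-1}\cdot ry=h$,
this isomorphism gives
\[ \omega=\frac{(u-v)\,dt}{h\sqrt{1-4\eps}}
=\Big(1-\frac vu\Big)F(\eps)\,\omega_0. \]
The first expression is Equation \ref{E:Form}. The second shows that
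$\omega/\omega_0$ is holomorphic and nowhere zero over $\Omega$, including on
$\Sigma$.

The two pieces together exhibit the surfaces $(Y,\omega)$ as a holomorphic
family in the stated stratum. In particular, the pairs $(Y,\Sigma)$ form a
topologically trivial family, in which the lifts of the $L_j$ move continuously.
At the base point these lifts cut $C$ into disks, because each complementary
region of the arcs contains a single branch point. So they generate the relative
homology.
\end{proof}

Our curves and forms depend algebraically on the parameters. After
normalization they form an algebraic family in a single stratum over a nonempty
Zariski open set of parameters, and so they define a rational map to that
stratum. This lets us pass from local to global by the next lemma. A complex
subspace is called \emph{real} if it is preserved by complex conjugation.

\begin{lem}\label{L:Criterion}
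Let $\Phi$ be a rational map from an affine space to a stratum $\cH$ that
extends holomorphically to a small ball $U$. Suppose that on $U$ the vector of
periods of $\Phi$, taken along a generating set of the relative homology, lies
in a real subspace $V$. Suppose also that its derivative has rank $\dim V$ at
some point. Then the closure $\cM$ of the image of $\Phi$ is an invariant
subvariety of dimension $\dim V$ that contains $\Phi(U)$.
\end{lem}

\begin{proof}
Let $P$ be a nonempty Zariski open set on which $\Phi$ is a morphism. By
Chevalley's theorem, $\cM=\overline{\Phi(P)}$ is an irreducible subvariety.
Since $P\cap U$ is dense in $U$, the variety $\cM$ contains $\Phi(U)$, and the
rank is $\dim V$ at some $z_0\in P\cap U$. So $\dim\cM$, which is the generic
rank of $\Phi$, equals $\dim V$. Moreover, $\Phi$ maps a neighborhood of $z_0$
onto an open subset of $V$. Thus $V$ is a real subspace of period coordinates,
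and it is preserved by $\GL$. It follows that the closed real analytic set
\[ \{(g,z)\in\GL\times P:\ g\cdot\Phi(z)\in\cM\} \]
contains a neighborhood of $(\mathrm{id},z_0)$. As $\GL\times P$ is a connected
manifold, this set is all of it. So $\cM$ is invariant.\footnote{The families
below are preserved by conjugating their coefficients, so their closures are in
fact invariant under all of $\mathrm{GL}(2,\bR)$.}
\end{proof}

\section{Example: Chebyshev Curves and the Bouw-M\"oller Family}

Theorem \ref{T:BM} is the combination of the two propositions in this section.

\begin{prop}\label{P:BM}
The closure of the family in Theorem \ref{T:BM} is a two-dimensional invariant
subvariety.
\end{prop}

\begin{proof}
On $Y_\lambda$ we have $dt/T_n'(x)=\lambda\,dx/T_m'(t)$, so the family is
symmetric in $n$ and $m$. We may therefore suppose that $n\geq 3$. Rescaling $x$
turns $Y_\lambda$ into the curve $D_n(x,q)=T_m(t)$, where $q$ is a constant and
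$\lambda=q^{n/2}$. This is Equation \ref{E:Curve} with $N=n$, $\ell=m$, all
$a_i=1$, $\delta=0$, and $s=T_m$. Here $a_\infty=nm-n-m>0$. We will apply Lemma
\ref{L:Criterion} to the map $(c,q)\mapsto(Y,c\,\omega)$ near $(1,0)$.

The roots of $T_m$ are $2\cos\frac{(2j-1)\pi}{2m}$ for $1\leq j\leq m$. They are
separated by the arcs
\[ L_j:\quad t=2\cos\Big(\frac{j\pi}{m}+\ii\tau\Big),\qquad \tau\in\bR,\quad
1\leq j\leq m-1. \]
Set $\rho:=(2\cosh m\tau)^{1/n}$. On $L_j$ we have $h=T_m(t)=(-1)^j\rho^n$. So
$\eps=q^n\rho^{-2n}$, and the branches of $w$ are $\xi\rho$, where
$\xi^n=(-1)^j$. Moreover,
\[ dt=\Big(-2\ii\sin\frac{j\pi}{m}\cosh\tau+2\cos\frac{j\pi}{m}\sinh\tau\Big)
d\tau. \]
Since $\rho$ is even in $\tau$, the second term contributes nothing to the
integral of Equation \ref{E:Form}. The period of $\omega$ along the lift
labelled by $(j,\xi)$ is therefore
\[ (-1)^j\sin\frac{j\pi}{m}\,\big(\xi A(q)-\bar\xi B(q)\big), \]
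where
\[ A(q):=-2\ii\int_\bR\rho^{1-n}F(\eps)\cosh\tau\,d\tau,\qquad
B(q):=-2\ii q\int_\bR\rho^{-1-n}G(\eps)\cosh\tau\,d\tau. \]
These integrals converge because $nm>n+m$, and they depend on neither $j$ nor
$\xi$. So the periods lie in the real subspace $V$ spanned by the vector
$\big((-1)^j\xi\sin\frac{j\pi}{m}\big)_{j,\xi}$ and its conjugate. These two
vectors are independent because $n\geq 3$. The Jacobian determinant of
$(c,q)\mapsto(cA,cB)$ at $(1,0)$ is $A(0)B'(0)$. It is nonzero, since both
integrands are positive at $q=0$. So Lemma \ref{L:Criterion} applies.

If $n$ and $m$ are even, then $\iota$ preserves $\omega$, and for small $q$ it
has no fixed points outside $\Sigma$. The images of our arcs generate the
relative homology of $(Y/\iota,\Sigma/\iota)$ and have the same periods. So the
same argument applies to the quotient.
\end{proof}

It remains to compare this family with the definition of $\cT(n,m)$, which we
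take from \cite[Sections 2 and 3]{Wr}, as is done in \cite{Ap}. Given distinct
points $z_1,\dots,z_4\in\bP^1$, let $S$ be the connected abelian cover of
$\bP^1$, branched over these points, whose monodromy around $z_j$ is the $j$th
column of
\[ \begin{pmatrix}
nm-n-m & nm+n-m & nm+n+m & nm-n+m\\
nm+n-m & nm-n-m & nm-n+m & nm+n+m
\end{pmatrix}, \]
viewed as an element of $(\bZ/2nm)^2$. Let $\sigma_j$ be the M\"obius involution
that exchanges the four points in pairs and sends $z_1$ to $z_j$. Then
$\cT(n,m)$ is the closure in $\cM_g$ of the set of quotients
$S/\langle\tilde\sigma_2,\tilde\sigma_4\rangle$, where $\tilde\sigma_2$ and
$\tilde\sigma_4$ are commuting involutions that lift $\sigma_2$ and $\sigma_4$
and that each have a fixed point.

\begin{prop}\label{P:BM2}
These quotients are exactly the curves $Y_\lambda$ with $\lambda\neq0,\pm1$,
taken modulo $\iota$ when $n$ and $m$ are both even.
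\end{prop}

\begin{proof}
Let $X$ be the smooth projective model of
$\lambda(\alpha^n+\alpha^{-n})=\beta^m+\beta^{-m}$. The group
$\Delta:=\{(\mu,\nu):\mu^n=\nu^m=\pm1\}$ acts on $X$ by scaling $\alpha$ and
$\beta$. In terms of $z:=\alpha^n\beta^m$, the equation of $X$ reads
\[ \alpha^{2n}=\frac{z(z-\lambda)}{\lambda z-1},\qquad\text{and hence}\qquad
\beta^{2m}=\frac{z(\lambda z-1)}{z-\lambda}. \]
So $X$ is a $\Delta$-cover of the $z$-sphere, branched over
$(z_1,\dots,z_4)=(\infty,\lambda^{-1},0,\lambda)$. Every cross-ratio occurs as
$\lambda$ varies. With $\zeta:=\exp(2\pi\ii/2nm)$, the four monodromies are
\[ (\zeta^{-m},\zeta^{-n}),\quad(\zeta^{-m},\zeta^{n}),\quad
(\zeta^{m},\zeta^{n}),\quad(\zeta^{m},\zeta^{-n}), \]
and they generate $\Delta$. The homomorphism
$(\mu,\nu)\mapsto(\mu^{n+1}\nu,\mu^{n+1}\nu^{-1})$ sends them to the pairs of
powers of $\zeta$ whose exponents are the four columns above. Its kernel $K$ is
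$\{\pm(1,1)\}$ if $n$ and $m$ are both even, and is trivial otherwise. Therefore
$S=X/K$.

The commuting involutions $\beta\mapsto1/\beta$ and $\alpha\mapsto1/\alpha$ have
fixed points, and they lift $\sigma_2$ and $\sigma_4$ respectively. The quotient
of $X$ by them is $Y_\lambda$, via $x=\alpha+\alpha^{-1}$ and
$t=\beta+\beta^{-1}$, and $(-1,-1)$ descends to $\iota$.

Finally, any lift of $\sigma_4$ to $S$ is induced by
$(\alpha,\beta)\mapsto(\mu/\alpha,\nu\beta)$ for some $(\mu,\nu)\in\Delta$. A
fixed point cannot lie over any $z_j$, so it has $\beta\neq0,\infty$. If there
is one, then modulo $K$ we may take $\nu=1$, and so $\mu^n=1$. Likewise, a lift
of $\sigma_2$ with a fixed point is induced by $\beta\mapsto\nu'/\beta$ with
$(\nu')^m=1$. Rescaling $\alpha$ by $\sqrt\mu$ and $\beta$ by $\sqrt{\nu'}$
turns these lifts into the ones already considered, and changes $\lambda$ at
most by a sign.
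\end{proof}

\section{Example: Polygons and the Rank Two Loci}

We now adopt the hypotheses of Theorem \ref{T:Polygons} and take $\delta=\ell-2$
in Section \ref{S:Deformations}. At any base point, let the arcs $L_j$ be
vertical lines through the $\ell-1$ gaps between the real numbers $t_i$. Both
blocks of the Jacobian will be handled by one lemma.

\begin{lem}\label{L:Nonvanishing}
Let $g=\prod_i(t-t_i)^{c_i}$, where $c_i\in\bR-\bZ$ and $c:=\sum_ic_i<0$. If $f$
is a polynomial of degree at most $\ell-2$ and $\int_{L_j}fg\,dt/h=0$ for every
$j$, then $f=0$.
\end{lem}

\begin{proof}
Set $\eta:=fg\,dt/h$, which is $O(|t|^{c-2})\,dt$ at infinity. On each of the
upper and lower half planes, choose a branch of $g$ and define
\[ R(t):=\frac{1}{g(t)}\int_\infty^t\eta. \]
This does not depend on the branch, and $R=O(1/|t|)$. Across a component of
$\bR-\{t_1,\dots,t_\ell\}$, the two primitives differ by the integral of $\eta$
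over a vertical line. This integral is zero, by hypothesis for the bounded
components and by Cauchy's theorem for the unbounded ones. So $R$ is a
single-valued holomorphic function on $\bC-\{t_1,\dots,t_\ell\}$. Near $t_i$,
termwise integration gives a primitive of $\eta$ of the form $gR_i$, with $R_i$
holomorphic at $t_i$. Then $R-R_i$ is a constant multiple of $1/g$. Since $1/g$
is not single-valued around $t_i$, we have $R=R_i$. Thus $R$ is entire. By
Liouville's theorem $R=0$, and so $f=0$.
\end{proof}

\begin{prop}\label{P:Polygons}
The closure $\cM$ of the family in Equation \ref{E:Curve} is an invariant
subvariety of dimension $2(\ell-1)$. It contains the unfolding of every polygon
with angles $\frac{\pi}{N}(a_1,\dots,a_\ell,a_\infty)$.
\end{prop}

\begin{proof}
Choose any base point, and a branch of $w$ on each $L_j$. The other branches are
$\xi w$, where $\xi^N=1$. By Equation \ref{E:Form}, the period of $\omega$ along
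the lift labelled by $(j,\xi)$ is $\xi A_j-\bar\xi B_j$, where
\[ A_j:=\int_{L_j}w\,F(\eps)\,\frac{dt}{h}\quad\text{and}\quad
B_j:=\int_{L_j}\frac qw\,G(\eps)\,\frac{dt}{h}. \]
So the periods lie in the real subspace
\[ V:=\big\{(\xi A_j-\bar\xi B_j)_{j,\xi}:\ A,B\in\bC^{\ell-1}\big\}, \]
on which $A$ and $B$ are coordinates because $N\geq3$.

When $q=0$ we have $B=0$ for all values of the $t_i$, so the derivative of
$(A,B)$ at the base point is block triangular. The derivative of $B_j$ in the
direction $\dot q$ is $\int_{L_j}\dot q\,w^{-1}dt/h$. By Lemma
\ref{L:Nonvanishing} with $g=w^{-1}$, this block is injective, and so has rank
$\ell-1$. For the other block, take $g=w/h$, so that $c_i=a_i/N-1$ and
$A_j=\int_{L_j}g\,dt$ when $q=0$. The derivative of $A_j$ in the direction
$(\dot t_i)$ is
\[ \int_{L_j}\frac{fg\,dt}{h},\qquad\text{where}\quad
f:=-h\sum_i\frac{c_i\dot t_i}{t-t_i}. \]
On the hyperplane $\sum_ic_i\dot t_i=0$, the polynomial $f$ has degree at most
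$\ell-2$, and it is zero only if every $\dot t_i$ is. By Lemma
\ref{L:Nonvanishing}, this block also has rank $\ell-1$.

Lemma \ref{L:Criterion} now shows that $\cM$ is an invariant subvariety of
dimension $2(\ell-1)$, and that it contains $(C,\omega_0)$ for all distinct real
$t_i$. By the Schwarz-Christoffel formula, with the last vertex at infinity,
these surfaces are the unfoldings of the polygons, up to rotation and scaling.
\end{proof}

Invariance is now established. To identify $\cM$, we use the following facts
from \cite{EM} and \cite[Theorem 2.1 and Proposition 2.16]{EMM}. In period
coordinates, a $\GL$-orbit closure is locally a finite union of real subspaces,
and a stratum contains only countably many orbit closures.

\begin{proof}[Proof of Theorem \ref{T:Polygons}]
Suppose that for a positive measure set of $(t_i)\in\bR^\ell$, the orbit closure
of $(C,\omega_0)$ is smaller than $\cM$. By countability, a positive measure set
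of these surfaces lies in one orbit closure $\cN\subsetneq\cM$. Near some base
point, a positive measure set of them then lies in one of the real subspaces
$V'$ that make up $\cN$. Periods are holomorphic in $(t_i)$, so $V'$ contains
the periods of $(C,\omega_0)$ for all nearby complex $(t_i)$. By the previous
proof, these fill an open subset of $\{B=0\}\subset V$. Being real, $V'$ also
contains the conjugate subspace $\{A=0\}$, and hence all of $V$. So $\cN$ is a
closed analytic subset of full dimension in the irreducible variety $\cM$. This
forces $\cN=\cM$, a contradiction.

The remaining invariants can be read off from $V$. Let $\theta$ be the deck
transformation $w\mapsto\exp(2\pi\ii/N)w$ of $C$. By its definition, $V$ is the
sum of the $\exp(\pm2\pi\ii/N)$-eigenspaces of $\theta$ on $H^1(C,\Sigma;\bC)$.
Equivalently, it is the $2\cos\frac{2\pi}{N}$-eigenspace of the integral
operator $\theta+\theta^{-1}$, so its field of definition is
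$\bQ(\cos\frac{2\pi}{N})$. The rel is the dimension of the intersection of $V$
with the kernel of the map to $H^1(C;\bC)$. That kernel is the reduced
cohomology of $\Sigma$, whose $\gamma$ points are permuted cyclically by
$\theta$. The eigenvalues of $\theta$ on it are the nontrivial $\gamma$th roots
of unity, each occurring once. So the rel is two if $\gamma=N$ and zero
otherwise.
\end{proof}

When $\ell=2$, Theorem \ref{T:Polygons} recovers the lattice triangles
$(1,1,N-2)$ of Veech \cite{Ve} and $(1,2,N-3)$, for $N$ even, of Ward \cite{Wa}.
The seven rank two examples are listed in Table \ref{Tab:EMMW}.

\begin{table}[ht]
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$(a_1,\dots,a_\ell,a_\infty)$ & $N$ & $(\ell-2)N$ & $2d$ & $\cH$ & $\dim\cM$ & rel\\
\hline
$(1,1,1,7)$    & $5$  & $5$  & $6$  & $\cH(6)$   & $4$ & $0$\\
$(1,1,1,9)$    & $6$  & $6$  & $6$  & $\cH(2^3)$ & $4$ & $0$\\
$(1,1,2,8)$    & $6$  & $6$  & $8$  & $\cH(3^2)$ & $4$ & $0$\\
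$(1,1,2,12)$   & $8$  & $8$  & $8$  & $\cH(2^4)$ & $4$ & $0$\\
$(1,2,2,11)$   & $8$  & $8$  & $10$ & $\cH(10)$  & $4$ & $0$\\
$(1,2,2,15)$   & $10$ & $10$ & $10$ & $\cH(2^5)$ & $4$ & $0$\\
$(1,1,2,2,12)$ & $6$  & $12$ & $12$ & $\cH(1^6)$ & $6$ & $2$\\
\hline
\end{tabular}
\medskip
\caption{The seven rank two loci}\label{Tab:EMMW}
\end{table}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Propositions \ref{P:BM} and \ref{P:BM2} handle the Bouw-M\"oller curves. Every
row of Table \ref{Tab:EMMW} satisfies the hypotheses of Theorem
\ref{T:Polygons}, and in every row the rank, which is half the difference of the
last two entries, is two.
\end{proof}

\end{document}
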